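\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[pdfborder={0 0 .5}]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Y}{\mathcal Y}
\newcommand{\bv}{{\scriptscriptstyle(\infty)}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Len}{Len}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Cay}{Cay}

\title[Hyperbolicity and $\ell^\infty$-cohomology]{Hyperbolicity and $\ell^\infty$-cohomology without finiteness assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

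\begin{abstract}
We prove that a geodesic metric space is hyperbolic if and only if its second $\ell^\infty$-cohomology with real coefficients vanishes. No isoperimetric assumption is needed. We then determine all degrees and all Banach spaces of coefficients for which such a characterisation holds. A relative version characterises hyperbolically embedded subgroups and relatively hyperbolic groups, again without finiteness assumptions on presentations.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Gersten \cite{Ger96}, a finitely presented group $G$ is hyperbolic exactly when $H^2_\bv(G;\ell^\infty(\N,\R))=0$. Petrosyan and Vankov \cite{PV} weakened finite presentability to type $FP_2(\mathbb Q)$. Milizia, Petrosyan, Sisto and Vankov \cite[Theorem 1.1]{MPSV} then left the setting of groups. Using Elek's cohomology \cite{Elek98}, they showed that a geodesic space $X$ is hyperbolic if and only if it has a finite homological isoperimetric function and $H^2_\bv(X;\ell^\infty(\N,\R))=0$. Each of these criteria assumes that loops can be filled, and uses cohomology to show that they can be filled efficiently. Our main result is that the assumption is unnecessary, and that real coefficients suffice.

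\begin{theorem}\label{thm:A}
For a geodesic metric space $X$, the following are equivalent:
\begin{enumerate}
\item $X$ is hyperbolic;
\item $H^2_\bv(X;\R)=0$;
\item $H^2_\bv(X;V)=0$ for some non-zero Banach space $V$;
\item $H^2_\bv(X;\R)$ has dimension less than $2^{\aleph_0}$;
\item $H^2_\bv(X;\R)$ is Hausdorff;
\item the cup product $H^1_\bv(X;\R)\times H^1_\bv(X;\R)\to H^2_\bv(X;\R)$ is zero.
\end{enumerate}
\end{theorem}

For a hyperbolic group $G$, Mineyev \cite{Min00} proved that $H^n_\bv(G;V)=0$ for all $n\ge2$ and all normed spaces $V$. For general hyperbolic spaces, vanishing is proved in \cite{MPSV} when $n=2$ and $V$ is injective. It is natural to hope for the whole of Mineyev's statement. This turns out to be false, and we find exactly how much of it survives.

We say that a Banach space $V$ has the \emph{selection property} if, for every Banach space $W$ containing $V$, the quotient map $W\to W/V$ has a uniformly continuous right inverse over the closed unit ball of $W/V$. Such right inverses were studied by Kalton \cite{Kal04,Kal11}.

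\begin{theorem}\label{thm:B}
Let $n\ge0$ and let $V$ be a Banach space. The equivalence
\[X\text{ is hyperbolic}\iff H^n_\bv(X;V)=0\]
holds for all geodesic spaces $X$ if and only if $n=2$, $V\neq0$ and $V$ has the selection property.

Injective spaces, super-reflexive spaces and $L^1(\mu)$, for $\sigma$-finite $\mu$, have this property, while $c_0$ does not. There is a locally finite hyperbolic graph $X$ such that $H^n_\bv(X;\R)\neq0$ for all $n\ge3$, and $H^2_\bv(X;V)\ne0$ for some separable reflexive $V$.
\end{theorem}

Our method also works for pairs. The next theorem is proved in \cite[Theorem 1.2]{MPSV} for finitely generated subgroups, with all injective coefficients in place of $\R$, under the hypothesis that $G$ has ``$S$-bounded $H^2$''.

\begin{theorem}\label{thm:C}
Let $G$ be a group, $S$ any generating set, and $H_1,\dots,H_n$ any subgroups. Then $\{H_i\}$ is hyperbolically embedded in $(G,S)$ if and only if the word metric $d_S$ is proper on each $H_i$ and
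\[H^2_\bv(\Cay(G,S),G/\{H_i\};\R)=0.\]
\end{theorem}

\begin{corollary}\label{cor:D}
Let $G$ be a finitely generated group. Then $H^2(G;\ell^\infty(G))$ is zero if $G$ is hyperbolic, and has dimension $2^{\aleph_0}$ otherwise. If $\mathcal H$ is a finite non-empty family of subgroups, then $G$ is hyperbolic relative to $\mathcal H$ if and only if $H^2(G,\mathcal H;\ell^\infty(G))=0$.
\end{corollary}

The closest earlier form of the last statement is due to Milizia \cite{Mil}. It assumes a finite relative presentation and uses a stronger notion of vanishing.

\subsection{A few words on the proofs}
The proof in \cite{MPSV} derives a linear isoperimetric inequality by duality. To do so it extends functionals from one scale to the next, and this is where the isoperimetric function is used. We instead write down cocycles that are defined at all scales from the start, namely the products $\delta\phi\cup\delta\psi$ of differentials of Lipschitz functions. If such a product is trivial, then a discrete version of $\oint\phi\,d\psi$ grows at most linearly in the length of the loop. In a non-hyperbolic space we find a single pair $\phi,\psi$ for which it grows faster. The idea of testing with these integrals comes from Wenger \cite{Wen08}, who showed that a geodesic space is a tree if and only if they all vanish.

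In the other direction, we build a primitive one sphere at a time. Hyperbolicity brings nearby points together as they move towards the base point. This allows us to smooth the primitive inside a larger space $\ell^\infty(T)$, and a selection brings it back to $V$.

\subsection{Structure of the paper}
Section~\ref{sec:graphs} proves Theorem~\ref{thm:A}. Section~\ref{sec:coeff} deals with other coefficients and degrees, and proves Theorem~\ref{thm:B}. Section~\ref{sec:rel} treats pairs. Section~\ref{sec:groups} deduces Theorem~\ref{thm:C} and Corollary~\ref{cor:D}.

\section{Cohomological characterisation of hyperbolic graphs}\label{sec:graphs}

We first fix notation. Graphs are connected, may have infinite degrees, and are identified with their vertex sets, with the path metric $d$. Banach spaces are real.

An \emph{$n$-cochain} on a graph $X$ is any function $f\colon X^{n+1}\to V$, and $\delta$ is the usual coboundary. The complex of all cochains is exact in positive degrees, by coning from a vertex. Let $|f|^R$ be the supremum of $\|f\|$ over tuples of diameter at most $R$. The cochains with $|f|^R<\infty$ for all $R$ form a subcomplex $C^\bullet_\bv(X;V)$, whose cohomology is $H^\bullet_\bv(X;V)$. The seminorms $|\cdot|^R$ induce a topology on it, and for $V=\R$ it carries the usual cup product.

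Quasi-isometries induce isomorphisms in this cohomology by pull-back \cite[Section 3]{MPSV}, and pull-backs are continuous and multiplicative. The cohomology of a geodesic space is defined as that of any quasi-isometric graph, so it suffices to work with graphs. By the Hahn--Banach theorem,
\begin{equation}\label{eq:summand}
H^n_\bv(X;\R)\text{ is a direct summand of }H^n_\bv(X;V)\text{ whenever }V\ne0.
\end{equation}

\subsection{Paths and primitives}
A \emph{path} is a sequence $p=(x_0,\dots,x_l)$ with $d(x_{i-1},x_i)\le1$ for all $i$, and $\Len(p)=l$. For a $1$-cochain $g$ and any finite sequence $p$ of vertices, put $g(p)=\sum_ig(x_{i-1},x_i)$. For $l\ge1$ we have
\begin{equation}\label{eq:tel}
g(p)-g(x_0,x_l)=\sum_{i=2}^l\delta g(x_0,x_{i-1},x_i).
\end{equation}

\begin{lemma}\label{lem:prim}
Every class in $H^2_\bv(X;V)$ has the form $[\delta g]$ for an antisymmetric $1$-cochain $g$. For any $1$-cochain $g$ with $\delta g\in C^2_\bv(X;V)$, we have $[\delta g]=0$ if and only if $|g-\delta u|^1<\infty$ for some $u\colon X\to V$. In that case there is $K$ with $\|g(p)\|\le K\Len(p)$ for all closed paths $p$.
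\end{lemma}

\begin{proof}
Every $2$-cocycle is $\delta g$ for some $1$-cochain $g$. Since
\[g(x,y)+g(y,x)=\delta g(x,y,x)+\delta g(x,x,x),\]
the symmetric part of $g$ lies in $C^1_\bv$ and can be discarded.

If $\delta g=\delta g'$ with $g'\in C^1_\bv$, then $g-g'=\delta u$ for some $u$. Conversely, if $|g-\delta u|^1<\infty$, then \eqref{eq:tel} along geodesics shows that $g-\delta u\in C^1_\bv$. Finally, $\delta u(p)=0$ when $p$ is closed.
\end{proof}

\subsection{The statement}
If $\phi,\psi\colon X\to\R$ are Lipschitz, then $\delta\phi$ and $\delta\psi$ are cocycles in $C^1_\bv(X;\R)$. Their product is
\[(\delta\phi\cup\delta\psi)(x,y,z)=(\phi(y)-\phi(x))(\psi(z)-\psi(y)).\]
It is the coboundary of the cochain $(\phi\,\delta\psi)(x,y)=\phi(x)(\psi(y)-\psi(x))$, which need not lie in $C^1_\bv$. Below, $\ell^\infty$ and $c_0$ are the usual sequence spaces.

\begin{theorem}\label{thm:main}
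Let $X$ be a graph. If $X$ is hyperbolic, then $H^2_\bv(X;\R)=0$. Otherwise there are a Lipschitz function $\psi$ and a linear map $s\mapsto\phi_s$ from $\ell^\infty$ to the Lipschitz functions on $X$, such that the class $[\delta\phi_s\cup\delta\psi]$ lies in the closure of $0$ for every $s$, and is non-zero for every $s\notin c_0$.
\end{theorem}

This implies Theorem~\ref{thm:A}. Indeed, (1) implies (2), which implies (3)--(6). If (1) fails, then so do (2), (5) and (6). So does (3), by \eqref{eq:summand}, and so does (4), because $\ell^\infty/c_0$ has dimension $2^{\aleph_0}$.

\subsection{From hyperbolicity to cohomology}
The first assertion of Theorem~\ref{thm:main} is already in \cite{MPSV}. We give a different proof, which applies to more coefficients.

Let $V$ be a closed subspace of a Banach space $W$. We always write $q\colon W\to W/V$ for the quotient map and $B$ for the closed unit ball of $W/V$. A \emph{selection} is a map $\sigma\colon B\to W$ with $q\sigma(y)=y$. Put
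\[\osc_\sigma(\eta)=\sup\{\|\sigma(y)-\sigma(y')\|:\|y-y'\|\le\eta\}.\]
We call $\sigma$ \emph{nearly continuous} if it is bounded and $\osc_\sigma(\eta)\le1/4$ for some $\eta>0$. Since $B$ is convex and bounded, uniformly continuous selections are nearly continuous.

In $\ell^\infty(T)$, inequalities and suprema are taken coordinatewise, and $\one$ is the constant function $1$. For $V=\R$, the following applies with $T$ a point.

\begin{prop}\label{prop:vanish}
Suppose that $V\subseteq\ell^\infty(T)$ admits a nearly continuous selection. Then $H^2_\bv(X;V)=0$ for every hyperbolic graph $X$.
\end{prop}

\begin{proof}
Let $\sigma$ be a selection bounded by $A$, with $\osc_\sigma(\eta)\le1/4$ and $0<\eta\le1/4$. Fix a vertex $o$ and a spanning tree consisting of geodesics from $o$; ancestors are taken in this tree. By thinness of triangles \cite[III.H.1.17]{BH}, there is $\kappa\ge1$ such that the ancestors of $x$ and $y$ at distance $t$ from $o$ are at most $\kappa$ apart whenever $t$ is at most the Gromov product $(x|y)_o$.

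Choose an integer $k\ge2\kappa/\eta$, and let $\Sigma_j$ be the sphere of radius $jk$ about $o$. For $x\in\Sigma_{j+1}$, let $\bar x$ be its ancestor in $\Sigma_j$. Then
\begin{equation}\label{eq:thin}
x,y\in\Sigma_{j+1},\quad d(x,y)\le2k\quad\Longrightarrow\quad d(\bar x,\bar y)\le\kappa.
\end{equation}

Let $g$ be antisymmetric with $\delta g\in C^2_\bv(X;V)$. Put $M=|\delta g|^{3k}$ and choose $L>0$ with $M\le\eta L/2$. For a function $u$, write $e_u=g-\delta u$. Starting from $u(o)=0$, we define $u\colon\Sigma_j\to V$ inductively so that
\begin{equation}\label{eq:ind}
\|e_u(x,y)\|\le L\qquad\text{for }x,y\in\Sigma_j\text{ with }d(x,y)\le2k.
\end{equation}
Assume that this has been done on $\Sigma_j$.

\emph{Step 1: smoothing.} In the manner of McShane's extension formula, define $h\colon\Sigma_j\to\ell^\infty(T)$ by
\[h(x)=\sup\big\{u(y)+g(y,x)-\tfrac Lk\,d(x,y)\one\;:\;y\in\Sigma_j,\ d(x,y)\le k\big\}.\]
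Since $u(y)+g(y,x)=u(x)+e_u(y,x)$, we have $u(x)\le h(x)\le u(x)+L\one$.

Let $x,x',y\in\Sigma_j$ with $d(x,x')\le\kappa$ and $d(x,y)\le k$. Then
\[u(y)+g(y,x')-\tfrac Lk\,d(x',y)\one\le h(x').\]
If $d(x',y)\le k$, this is the definition of $h(x')$. Otherwise $k<d(x',y)\le2k$, and by \eqref{eq:ind} the left-hand side is at most $u(x')$. Now use $\|g(y,x)+g(x,x')-g(y,x')\|\le M$ and take the supremum over $y$. This gives
\[h(x)+g(x,x')\le h(x')+(L\kappa/k+M)\one\le h(x')+\eta L\one.\]
Exchanging $x$ and $x'$, we conclude that $\|e_h(x,x')\|\le\eta L$.

\emph{Step 2: returning to $V$.} As $\|qh(x)\|\le L$, we may put
\[v(x)=h(x)-L\,\sigma(qh(x)/L)\in V.\]
Then $\|v(x)-u(x)\|\le(1+A)L$. If $d(x,x')\le\kappa$, then $qh(x)-qh(x')=qe_h(x,x')$ has norm at most $\eta L$. Hence $\|e_v(x,x')\|\le\eta L+L/4\le L/2$.

\emph{Step 3: moving outwards.} For $x\in\Sigma_{j+1}$, put $u(x)=v(\bar x)+g(\bar x,x)$. Then
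\[e_u(x,y)=e_v(\bar x,\bar y)+\delta g(\bar x,x,y)-\delta g(\bar x,\bar y,y).\]
If $d(x,y)\le2k$, then by \eqref{eq:thin} this has norm at most $L/2+2M\le L$. This completes the induction. Note also that $\|e_u(\bar x,x)\|=\|u(\bar x)-v(\bar x)\|\le(1+A)L$.

For an arbitrary vertex $x$, let $x^*$ be its closest ancestor in $\bigcup_j\Sigma_j$, possibly $x$ itself. Put $u(x)=u(x^*)+g(x^*,x)$, so that $e_u(x^*,x)=0$. Let $x,y$ be adjacent, with $d(o,x)\le d(o,y)$. If $x^*$ and $y^*$ lie in the same sphere, consider the sequence $(x,x^*,y^*,y)$. Otherwise $y=y^*$, and we consider $(x,x^*,\bar y,y)$. In both cases the two middle points lie in the same $\Sigma_j$ and are at most $2k$ apart. Applying \eqref{eq:tel} to $e_u$ gives $\|e_u(x,y)\|\le(2+A)L+2M$. By Lemma~\ref{lem:prim}, $[\delta g]=0$.
\end{proof}

\subsection{From cohomology to hyperbolicity}
For a closed path $p=(x_0,\dots,x_l)$, write
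\[I_p(\phi,\psi)=(\phi\,\delta\psi)(p)=\sum_{i=1}^l\phi(x_{i-1})\big(\psi(x_i)-\psi(x_{i-1})\big).\]
This is bilinear, and does not change when constants are added to $\phi$ or $\psi$. Summation by parts gives $I_p(\phi,\psi)=-\sum_i\psi(x_i)(\phi(x_i)-\phi(x_{i-1}))$. Therefore
\begin{equation}\label{eq:I}
|I_p(\phi,\psi)|\le\min\big\{l\,\|\phi\|_\infty\Lip\psi,\ \ l\,\|\psi\|_\infty\Lip\phi,\ \ l^2\Lip\phi\,\Lip\psi\big\}.
\end{equation}

The loops in the next lemma are the ones that appear in the usual proof of the Morse lemma \cite[III.H.1.7]{BH}; compare also Bonk's detours \cite{Bon96}.

\begin{lemma}\label{lem:loops}
If $X$ is not hyperbolic, then for arbitrarily large integers $n$ there are a closed path $p$ with $\Len(p)\le24n$ and $1$-Lipschitz functions $\phi,\psi\colon X\to[-n,n]$ with $I_p(\phi,\psi)=n^2$.
\end{lemma}

\begin{proof}
Call a path \emph{taut} if the length of each subpath is at most three times the distance between its endpoints. For a taut path $\gamma$ and a geodesic $\alpha$ with the same endpoints, let $n(\alpha,\gamma)=\max_{v\in\alpha}d(v,\gamma)$. We first show that these numbers are unbounded.

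Suppose that they are all at most $D$. Then every vertex $w$ of $\gamma$ is within $7D+3$ of $\alpha$. To see this, cut $\gamma$ at $w$ into $\gamma_1$ and $\gamma_2$. There are equal or consecutive vertices $v_1,v_2$ of $\alpha$ and vertices $w_i\in\gamma_i$ with $d(v_i,w_i)\le D$. The subpath from $w_1$ to $w_2$ contains $w$ and has length at most $3(2D+1)$, as needed.

Now take a geodesic triangle with vertices $a,b,c$, and let $m\in[a,c]$ be closest to $b$. For $x\in[a,c]$ and $y\in[m,b]$ we have $d(y,m)\le d(x,y)$, and so $d(x,m)+d(m,y)\le3d(x,y)$. Thus $[a,m]\cup[m,b]$ and $[c,m]\cup[m,b]$ are taut. It follows that $[a,b]$ lies within $D$ of $[a,m]\cup[m,b]$, and $[m,b]$ lies within $7D+3$ of $[c,b]$. So all such triangles are $(8D+3)$-slim and $X$ is hyperbolic, a contradiction.

Take $\alpha,\gamma$ from $a$ to $b$ with $n=n(\alpha,\gamma)$ large, and $v\in\alpha$ with $d(v,\gamma)=n$. Let $a'$ be the vertex of $\alpha$ at distance $\min\{2n,d(v,a)\}$ from $v$ on the side of $a$, and let $a''\in\gamma$ be closest to $a'$. Define $b',b''$ likewise. Let $p$ follow $\alpha$ from $a'$ to $b'$, a geodesic to $b''$, the path $\gamma$ to $a''$, and a geodesic back to $a'$. Since $d(a'',b'')\le6n$, we have $\Len(p)\le4n+n+18n+n=24n$. The last three pieces of $p$ stay at distance at least $n$ from $v$.

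Put $\phi=\max\{0,n-d(v,\cdot)\}$, and let $\psi$ be $d(a,\cdot)-d(a,v)$ truncated to $[-n,n]$. Only the first piece of $p$ contributes to $I_p$, and $I_p(\phi,\psi)=\sum_{|t|<n}(n-|t|)=n^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:vanish}, we may assume that $X$ is not hyperbolic. Choose $n_j,p_j,\phi_j,\psi_j$ as in Lemma~\ref{lem:loops}, with $n_1\ge16$ and $n_{j+1}\ge(2n_j)^4$. Put $\varepsilon_j=n_j^{-1/4}$. Then
\begin{equation}\label{eq:lac}
\sum_i\varepsilon_i\le1,\qquad\sum_{i>j}\varepsilon_i\le\frac1{n_j},\qquad\sum_{i<j}n_i\le n_j^{1/4}.
\end{equation}
Fix a vertex $o$. For $s\in\ell^\infty$ define the Lipschitz functions
\[\phi_s=\sum_is_i\varepsilon_i\big(\phi_i-\phi_i(o)\big),\qquad\psi=\sum_i\varepsilon_i\big(\psi_i-\psi_i(o)\big).\]

We may assume that $\|s\|_\infty\le1$. Fix $j$ and separate the terms with $i<j$, $i=j$ and $i>j$. Up to additive constants,
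\[\phi_s=\phi^-+s_j\varepsilon_j\phi_j+\phi^+,\qquad\psi=\psi^-+\varepsilon_j\psi_j+\psi^+.\]
By \eqref{eq:lac}, $\phi^-$ and $\psi^-$ are bounded by $n_j^{1/4}$, while $\phi^+$ and $\psi^+$ are $(1/n_j)$-Lipschitz. With $I=I_{p_j}$ we have
\[I(\phi_s,\psi)-s_j\varepsilon_j^2I(\phi_j,\psi_j)=I(\phi^-,\psi)+I(\phi^+,\psi)+s_j\varepsilon_j\big(I(\phi_j,\psi^-)+I(\phi_j,\psi^+)\big).\]
Hence \eqref{eq:I} gives
\[\big|I_{p_j}(\phi_s,\psi)-s_jn_j^{3/2}\big|\le2\big(24\,n_j^{5/4}+24^2n_j\big)\le1200\,n_j^{5/4}.\]
If $[\delta\phi_s\cup\delta\psi]=0$, then $|I_{p_j}(\phi_s,\psi)|\le24Kn_j$ for all $j$, by Lemma~\ref{lem:prim}. This forces $s_j\to0$.

Finally, $\phi_s-\phi^+$ is bounded, so $(\phi_s-\phi^+)\,\delta\psi$ lies in $C^1_\bv(X;\R)$. Its coboundary differs from $\delta\phi_s\cup\delta\psi$ by $\delta\phi^+\cup\delta\psi$, and $|\delta\phi^+\cup\delta\psi|^R\le R^2/n_j$. Letting $j\to\infty$ shows that $[\delta\phi_s\cup\delta\psi]$ lies in the closure of $0$.
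\end{proof}

\section{Other coefficients and other degrees}\label{sec:coeff}

In this section we prove Theorem~\ref{thm:B}. Our test spaces are a variant of the hyperbolic cones of \cite{BS00} and the combinatorial horoballs of \cite{GM08}.

\subsection{Cones}
Let $(Z,\rho)$ be a non-empty metric space of diameter at most $1$. The graph $\Con(Z)$ has vertex set $Z\times\{0,1,2,\dots\}$, and we call the second coordinate the \emph{level}. Vertical edges join $(z,n)$ to $(z,n+1)$. Horizontal edges join $(z,n)$ to $(z',n)$ when $0<\rho(z,z')\le2^{-n}$. For $x=(z,n)$ and $x'=(z',n')$, put
\[\lambda(x,x')=\min\{n,\ n',\ -\log_2\rho(z,z')\}.\]

\begin{lemma}\label{lem:cone}
We have $-1\le d(x,x')-(n+n'-2\lambda(x,x'))\le3$. The graphs $\Con(Z)$ are hyperbolic, with a constant independent of $Z$.
\end{lemma}

\begin{proof}
For the upper bound, move to level $\lfloor\lambda(x,x')\rfloor$, cross at most one horizontal edge, and move back. For the lower bound, take a path from $x$ to $x'$ with least level $m$ and with $h$ horizontal edges. Its length is at least $n+n'-2m+h$. If $h=0$, then $\lambda(x,x')\ge m$. Otherwise $\rho(z,z')\le h2^{-m}$, so $\lambda(x,x')\ge m-\log_2h$, and we use $h-2\log_2h\ge-1$.

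If $o$ has level $0$, then $n\le d(o,x)\le n+1$. So $(x|x')_o$ is within $3/2$ of $\lambda(x,x')$. The triangle inequality in $Z$ gives $\lambda(x,x'')\ge\min\{\lambda(x,x'),\lambda(x',x'')\}-1$, and hyperbolicity follows.
\end{proof}

\subsection{The selection property}
Every Banach space embeds isometrically in some $\ell^\infty(T)$.

\begin{theorem}\label{thm:coeff}
For a closed subspace $V\subseteq\ell^\infty(T)$, the following are equivalent:
\begin{enumerate}
\item[(a)] $H^2_\bv(X;V)=0$ for every hyperbolic graph $X$;
\item[(b)] $V\subseteq\ell^\infty(T)$ admits a nearly continuous selection;
\item[(c)] $V$ has the selection property.
\end{enumerate}
In particular, the selection property is invariant under isomorphism.
\end{theorem}

\begin{proof}
Clearly (c) implies (b), and (b) implies (a) by Proposition~\ref{prop:vanish}.

(a)$\implies$(b). Let $X=\Con(B)$, where $\rho(y,y')=\frac12\|y-y'\|$. The map $F(y,n)=ny$ from $X$ to $\ell^\infty(T)/V$ is $1$-Lipschitz, because $n2^{1-n}\le1$. Choose any lift $w\colon X\to\ell^\infty(T)$ of $F$. Choose also a $1$-cochain $b$ lifting $\delta F$, with $\|b(x,x')\|\le2d(x,x')$. Then $g=\delta w-b$ takes values in $V$, and $\delta g=-\delta b$ lies in $C^2_\bv(X;V)$.

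By (a) and Lemma~\ref{lem:prim}, there is $u\colon X\to V$ with $|g-\delta u|^1<\infty$. So $\tilde F=w-u$ is a lift of $F$ which is $K$-Lipschitz for some $K$. Subtracting an element of $V$, we may assume that $\tilde F(0,0)=0$. For $n\ge1$, the map $\sigma_n(y)=\tilde F(y,n)/n$ is a selection bounded by $2K$, and $\osc_{\sigma_n}(2^{-n})\le K/n$. Take $n\ge4K$.

(b)$\implies$(c). Let $\sigma$ be a selection bounded by $A$, with $\osc_\sigma(\eta_0)\le1/4$ and $0<\eta_0\le1/4$. Put $\varepsilon_i=2^{-i}/4$ and $\eta_i=(\eta_0/2)^i\eta_0\le\varepsilon_i$. Starting from $\tau_0=\sigma$, we construct selections $\tau_i$ with $\osc_{\tau_i}(\eta_i)\le\varepsilon_i$.

Given $\tau_i$, convexity of $B$ yields $\|\tau_i(y)-\tau_i(y')\|\le\varepsilon_i+(\varepsilon_i/\eta_i)\|y-y'\|$. So
\[h(y)=\sup_{y'\in B}\big(\tau_i(y')-(\varepsilon_i/\eta_i)\|y-y'\|\one\big)\]
is $(\varepsilon_i/\eta_i)$-Lipschitz and lies within $\varepsilon_i$ of $\tau_i$. The map $e(y)=(y-qh(y))/\varepsilon_i$ takes values in $B$ and is $(2/\eta_i)$-Lipschitz. Put $\tau_{i+1}=h+\varepsilon_i\,\sigma\circ e$. This is a selection, it lies within $(1+A)\varepsilon_i$ of $\tau_i$, and
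\[\osc_{\tau_{i+1}}(\eta_{i+1})\le\varepsilon_i\eta_0/2+\varepsilon_i/4\le\varepsilon_{i+1}.\]
The $\tau_i$ therefore converge uniformly to a uniformly continuous selection $\tau$.

Now let $W\supseteq V$ be arbitrary. By Hahn--Banach, the inclusion of $V$ extends to $J\colon W\to\ell^\infty(T)$ with $\|J\|\le1$. It induces $\bar J\colon W/V\to\ell^\infty(T)/V$. For $y$ in the unit ball of $W/V$ and any lift $w$ of $y$, the vector $Jw-\tau(\bar Jy)$ lies in $V$. Put $\tau'(y)=w-(Jw-\tau(\bar Jy))$. This lifts $y$ and does not depend on $w$. Choosing lifts with $\|w-w'\|\le2\|y-y'\|$ gives $\osc_{\tau'}(\eta)\le4\eta+\osc_\tau(\eta)$.
\end{proof}

Kalton \cite{Kal11} proved that $\ell^\infty\to\ell^\infty/c_0$ has no uniformly continuous selection, so $c_0$ fails the selection property. We turn to positive examples. These belong to the circle of ideas of \cite{Kal04}, where super-reflexive kernels are already treated. We include proofs for completeness.

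\begin{prop}\label{prop:examples}
The following Banach spaces $V$ have the selection property:
\begin{enumerate}
\item injective spaces;
\item spaces for which there is $\theta<1$ such that every subset of diameter at most $D$ lies in a closed ball of radius $\theta D$;
\item super-reflexive spaces;
\item $L^1(\Omega,\mu)$, for $\sigma$-finite $\mu$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $W\supseteq V$. In case (1), $V$ is complemented in $W$, so there is a bounded linear selection.

(2) Let $\tau$ be a bounded selection, let $\eta>0$, and put $\varepsilon=\osc_\tau(\eta)$. Fix $y\in B$. For each $y'\in B$ with $\|y-y'\|\le\eta/2$, choose a point of $q^{-1}(y)$ within $\eta$ of $\tau(y')$. These points form a set of diameter at most $\varepsilon+2\eta$ in a translate of $V$. So there is $c(y)\in q^{-1}(y)$ with $\|c(y)-\tau(y')\|\le\theta\varepsilon+3\eta$ for all such $y'$. The bounded selection $\tau'=(\tau+c)/2$ satisfies
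\[\tau'(y)-\tau'(y')=\tfrac12\big(c(y)-\tau(y')\big)+\tfrac12\big(\tau(y)-c(y')\big),\]
so $\osc_{\tau'}(\eta/2)\le\theta\varepsilon+3\eta$. If $\inf_{t>0}\osc_\tau(t)$ is positive, then for small $\eta$ the passage from $\tau$ to $\tau'$ multiplies it by at most $(1+\theta)/2$. Starting from any bounded selection, finitely many steps give a nearly continuous one, and Theorem~\ref{thm:coeff} applies.

(3) By Enflo's theorem \cite{Enf72}, we may assume that $V$ is uniformly convex, with modulus $\delta_V$. In a set of diameter $D>0$, pick two points at least $D/2$ apart. Their midpoint is within $(1-\delta_V(1/2))D$ of every point of the set, so (2) applies.

(4) We use the standard embedding of $L^1$, with the square root of its metric, into a Hilbert space. For $a\in V$, let $\chi_a$ be the indicator function of $\{(s,t)\in\Omega\times\R:t<a(s)\}$. It lies in the affine Hilbert space $\mathcal A=\chi_0+L^2(\Omega\times\R)$, and $\|\chi_a-\chi_b\|_2^2=\|a-b\|$. For $w\in W$ and $h\in\mathcal A$, put
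\[\Phi_w(h)=\sup_{a\in V}\big(\|h-\chi_a\|_2^2-2\|w-a\|\big)\le2\|h-\chi_0\|_2^2+2\|w\|.\]
The function $\Phi_w(h)-\|h-\chi_0\|_2^2$ is a supremum of continuous affine functions of $h$. Hence $\Phi_w$ has a unique minimiser $h_w$, and $\Phi_w(h)\ge\Phi_w(h_w)+\|h-h_w\|_2^2$. As $|\Phi_w-\Phi_{w'}|\le2\|w-w'\|$, we get
\[\|h_w-h_{w'}\|_2^2\le2\|w-w'\|.\]
We have $h_0=\chi_0$, because $\Phi_0\ge0=\Phi_0(\chi_0)$. For $b\in V$, the shear $(s,t)\mapsto(s,t-b(s))$ induces an isometry of $\mathcal A$ taking $\chi_a$ to $\chi_{a+b}$. So $h_{w+b}(s,t)=h_w(s,t-b(s))$.

Let $\zeta\colon\R\to[0,1]$ be $3$-Lipschitz, equal to $0$ on $(-\infty,1/3]$ and to $1$ on $[2/3,\infty)$. By Chebyshev's inequality, $\zeta\circ h_w=\chi_0$ outside a set of measure at most $18\|w\|$. Thus
\[r(w)(s)=\int_\R\big(\zeta(h_w(s,t))-\chi_0(s,t)\big)\,dt\]
defines $r(w)\in V$, and $r(w+b)=r(w)+b$ for $b\in V$. By Cauchy--Schwarz,
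\[\|r(w)-r(w')\|\le18\,\|w-w'\|^{1/2}\,(\|w\|+\|w'\|)^{1/2}.\]
So $\sigma(qw)=w-r(w)$ is a well-defined selection. Choosing lifts of $y,y'\in B$ with $\|w\|\le2$ and $\|w-w'\|\le2\|y-y'\|$ shows that it is uniformly continuous.
\end{proof}

\subsection{A locally finite counterexample}
Take a sequence of finite metric spaces $Z_1,Z_2,\dots$ of diameter at most $1$. Their \emph{chain of cones} is obtained from a ray by identifying its $j$-th vertex with a vertex of level $0$ in $\Con(Z_j)$. It is locally finite and contains each cone isometrically. It is hyperbolic by Lemma~\ref{lem:cone}, since the cones are attached to the ray at single vertices.

\begin{prop}\label{prop:counter}
There is a chain of cones $X$ such that $H^n_\bv(X;\R)\ne0$ for all $n\ge3$, and $H^2_\bv(X;V)\neq0$ for some separable reflexive Banach space $V$.
\end{prop}

\begin{proof}
Each of the countably many requirements will hold as soon as a certain countable family of spaces occurs among the $Z_j$. So we may treat them separately.

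\emph{Degree $m+1$, for $m\ge2$.} Let $\Gamma$ be the fundamental group of a closed oriented hyperbolic $m$-manifold, with a word metric. It is residually finite, being finitely generated and linear. The signed volume of geodesic simplices is a bounded $\Gamma$-invariant cocycle $\omega\colon\Gamma^{m+1}\to\R$ which pairs non-trivially with the fundamental class \cite{Gro82}. So there is a finite real combination $c$ of $(m+1)$-tuples in $\Gamma$ such that $\omega(c)=1$ and $\partial c$ is a sum of chains of the form $\gamma b-b$, with $\gamma\in\Gamma$. Choose $i_0$ so that the tuples in $c$ have diameter at most $2^{i_0}$.

For $i>i_0$, choose a normal subgroup $N_i$ of finite index with no non-trivial element of length at most $3\cdot2^i$. Give $Q_i=\Gamma/N_i$ the metric $\rho=\min\{1,2^{-i}d_{Q_i}\}$, where $d_{Q_i}$ is the word metric. Suppose that all the $Q_i$ occur among the $Z_j$.

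A tuple in $Q_i$ of $\rho$-diameter less than $1$ lifts to a tuple in $\Gamma$ of diameter at most $2^i$, uniquely up to translation by $N_i$. Define an $m$-cochain $\omega_i$ on such tuples as the value of $\omega$ on the lift, and as $0$ on all other tuples. Then $\delta\omega_i$ vanishes on tuples of $\rho$-diameter less than $1$. Put
\[g\big((z_0,n_0),\dots,(z_m,n_m)\big)=n_0\,\omega_i(z_0,\dots,z_m)\]
if all entries lie in the same $\Con(Q_i)$, and $g=0$ on all other tuples in $X$.

Consider an $(m+2)$-tuple in $X$ of diameter at most $R$, with levels $n_0,\dots,n_{m+1}$. If $n_0\le2R$, then $|\delta g|\le3R(m+2)\|\omega\|_\infty$ on it. If $n_0>2R$, then the tuple lies in a single cone, and $\rho(z_0,z_a)\le R2^{-R-1}<1/2$ for all $a$. In that case $\delta g$ is either $0$ or $(n_1-n_0)\,\omega_i(z_1,\dots,z_{m+1})$. Hence $\delta g\in C^{m+1}_\bv(X;\R)$.

Let $\bar c$ be the image of $c$ in $Q_i$, and let $c_i$ be the chain $\sum_{\gamma\in Q_i}\gamma\bar c$, placed at level $i-i_0$ of $\Con(Q_i)$. It is a cycle, its tuples have diameter at most $1$ in $X$, and
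\[\|c_i\|_1\le|Q_i|\,\|c\|_1,\qquad g(c_i)=(i-i_0)\,|Q_i|.\]
Suppose that $\delta g=\delta g'$ with $g'\in C^m_\bv(X;\R)$. Then $g-g'$ is a coboundary in the complex of all cochains, so $g(c_i)=g'(c_i)$. This gives $i-i_0\le|g'|^1\|c\|_1$ for all $i$, which is absurd.

\emph{Degree $2$.} Let $V_j$ be the space of real cellular $1$-cycles of $\Con(Z_j)$, with the $\ell^1$-norm. It is finite-dimensional, as there are finitely many horizontal edges. So the $\ell^2$-sum $V$ of the $V_j$ is separable and reflexive. It contains every cellular $1$-cycle of $X$.

Let $[x,y]$ be the cellular chain of a chosen geodesic from $x$ to $y$, and let $o$ be the first vertex of the ray. Put $g(x,y)=[o,x]+[x,y]-[o,y]\in V$. Then $|\delta g|^R\le3R$. Suppose that $[\delta g]=0$, so that $|g-\delta u|^1=K<\infty$ for some $u\colon X\to V$. For $x\in\Con(Z_j)$, put $\Psi(x)=[o,x]+u_j(x)$, where $u_j$ is the $j$-th component of $u$. For $x,y\in\Con(Z_j)$ we have $g(x,y)\in V_j$ and
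\[\Psi(y)-\Psi(x)=[x,y]-(g-\delta u_j)(x,y).\]
This chain has $\ell^1$-norm at most $1+K$ when $x,y$ are adjacent. It always has norm at least $d(x,y)$, since its boundary is $y-x$. So all the cones embed in $\ell^1$ with distortion at most $1+K$.

We rule this out with the usual expander argument \cite{LLR95}. Let $E_i$ be $3$-regular expander graphs with $|E_i|\to\infty$. There is $C$ such that, for every $1$-Lipschitz map $E_i\to\ell^1$, the average distance between the images of two vertices is at most $C$. Choose $t_i$ with $2^{t_i}\ge\operatorname{diam}E_i$, and suppose that the spaces $(E_i,2^{-t_i}d_{E_i})$ occur among the $Z_j$. The map $z\mapsto(z,t_i)$ from $E_i$ to its cone is $1$-Lipschitz. By Lemma~\ref{lem:cone}, it takes distinct vertices $z,z'$ to vertices at distance at least $2\log_2d_{E_i}(z,z')-1$. The average of these distances tends to infinity, because the degree of $E_i$ is bounded. But composing with $\Psi$ bounds it by $C(1+K)$, a contradiction.
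\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The equivalence fails for $V=0$, so let $V\ne0$. It fails for $n=0$ and $n=1$, as one sees on a ray, using constants and the distance to the origin respectively. It fails for $n\ge3$ by Proposition~\ref{prop:counter} and \eqref{eq:summand}. For $n=2$, vanishing implies hyperbolicity by Theorem~\ref{thm:A}. By Theorem~\ref{thm:coeff}, the converse holds for all $X$ exactly when $V$ has the selection property. The remaining assertions are Kalton's theorem and Propositions~\ref{prop:examples} and~\ref{prop:counter}.
\end{proof}

\section{Relative versions}\label{sec:rel}

In this section $X$ is a graph and $\Y$ is a family of pairwise disjoint non-empty sets of vertices. As in \cite{MPSV}, $H^\bullet_\bv(X,\Y;V)$ is the cohomology of the subcomplex of $C^\bullet_\bv(X;V)$ consisting of cochains that vanish on every tuple contained in a single $Y\in\Y$.

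Let $\hat X$ be obtained from $X$ by joining any two distinct vertices that lie in the same $Y\in\Y$. The letter $d$ and the seminorms $|\cdot|^R$ still refer to $X$.

\begin{definition}
An \emph{excursion} from $Y\in\Y$ is a path in $\hat X$ of length at least $2$ whose endpoints lie in $Y$ and whose other vertices do not. The pair $(X,\Y)$ has \emph{controlled excursions} if there is a function $\beta$ such that $d(y,y')\le\beta(l)$ whenever $y,y'$ are the endpoints of an excursion of length at most $l$, from any $Y\in\Y$.
\end{definition}

\begin{theorem}\label{thm:rel}
The following are equivalent:
\begin{enumerate}
\item $\hat X$ is hyperbolic and $(X,\Y)$ has controlled excursions;
\item $H^2_\bv(X,\Y;V)=0$ for every $V$ with the selection property;
\item $H^2_\bv(X,\Y;V)=0$ for some non-zero Banach space $V$.
\end{enumerate}
\end{theorem}

We need a relative form of Lemma~\ref{lem:prim}. Call a $1$-cochain $g$ \emph{adapted} if it vanishes on every $Y\times Y$ and $\delta g\in C^2_\bv(X;V)$.

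\begin{lemma}\label{lem:relprim}
Every class in $H^2_\bv(X,\Y;V)$ has the form $[\delta g]$ with $g$ adapted and antisymmetric. For adapted $g$, the relative class $[\delta g]$ vanishes if and only if $g-\delta u$ is bounded on the edges of $\hat X$ for some $u\colon X\to V$.
\end{lemma}

\begin{proof}
Write a relative cocycle as $\delta g$. On each $Y$ the cochain $g$ is a cocycle, hence the coboundary of a function on $Y$. As the members of $\Y$ are disjoint, we can subtract a single coboundary to make $g$ adapted. We then discard its symmetric part, as in Lemma~\ref{lem:prim}.

If $\delta g=\delta g'$ with $g'\in C^1_\bv(X,\Y;V)$, then $g'=g-\delta u$ for some $u$, and $g'$ is bounded on the edges of $\hat X$. Conversely, suppose that $g-\delta u$ is bounded on these edges. Then the sets $u(Y)$ have uniformly bounded diameter. After changing $u$ by a bounded function, it is constant on each $Y$. Now $g-\delta u\in C^1_\bv(X,\Y;V)$ by \eqref{eq:tel}.
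\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rel}]
Clearly (2) implies (3).

(1)$\implies$(2). Let $g$ be adapted and antisymmetric. We claim that, for each $l$, the values $g(p)$ are bounded as $p$ ranges over the closed paths $(x_0,\dots,x_l)$ in $\hat X$. We use induction on $l$. If $l\le2$, or if $p$ lies in a single $Y$, then $g(p)=0$.

Suppose that $x_a$ and $x_b$ lie in the same $Y$, where the indices $a,b$ are distinct and not consecutive modulo $l$. Cutting along $(x_a,x_b)$ gives two shorter closed paths $p',p''$ with $g(p)=g(p')+g(p'')$, and the induction hypothesis applies.

In the remaining case, each $Y$ contains at most two of $x_1,\dots,x_l$, and these are cyclically consecutive. So whenever a step of $p$ lies in some $Y$, the rest of $p$ is an excursion from $Y$. Every other step has length at most $1$ in $X$. Hence $p$ has diameter at most $l\max\{1,\beta(l)\}$ in $X$, and \eqref{eq:tel} bounds $g(p)$. This proves the claim.

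Let $\hat g(x,y)$ be the value of $g$ on a chosen geodesic of $\hat X$ from $x$ to $y$. By the claim, $\delta\hat g\in C^2_\bv(\hat X;V)$. Since $\hat X$ is hyperbolic, Theorem~\ref{thm:coeff} and Lemma~\ref{lem:prim} give $u$ such that $\hat g-\delta u$ is bounded on the edges of $\hat X$. On these edges $\hat g=g$, so Lemma~\ref{lem:relprim} shows that $[\delta g]=0$.

(3)$\implies$(1). As in \eqref{eq:summand}, we may take $V=\R$. Suppose that $\hat X$ is not hyperbolic. By Theorem~\ref{thm:main}, there are Lipschitz functions $\phi,\psi$ on $\hat X$ with $[\delta\phi\cup\delta\psi]\ne0$ in $H^2_\bv(\hat X;\R)$. Changing $\psi$ by a bounded function does not affect this class, so we may assume that $\psi$ is constant on each $Y$. Then $\phi\,\delta\psi$ is adapted. By (3) and Lemma~\ref{lem:relprim}, some $\phi\,\delta\psi-\delta u$ is bounded on the edges of $\hat X$. This contradicts Lemma~\ref{lem:prim}.

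It remains to control excursions. We obtain a linear bound, of the kind that is familiar for isolated components in \cite[Section 4]{DGO17}. Fix a vertex $o$. Let $\mathcal E$ be the Banach space of families $\theta=(\theta_Y)_{Y\in\Y}$ of functions $X\to\R$ vanishing at $o$, with finite norm $\|\theta\|=\sup_Y\Lip\theta_Y$. Put
\[g_\theta=\sum_{Y\in\Y}\theta_Y\,\delta\one_Y,\]
where $\one_Y$ is the indicator function of $Y$. On any pair of vertices, at most two terms are non-zero. Since $\delta g_\theta=\sum_Y\delta\theta_Y\cup\delta\one_Y$, we have $|\delta g_\theta|^R\le2R\|\theta\|$. So $g_\theta$ is adapted.

For each closed path $p$ of positive length in $\hat X$, the map $\theta\mapsto g_\theta(p)/\Len(p)$ is a continuous functional on $\mathcal E$. By (3) and Lemma~\ref{lem:relprim}, these functionals are pointwise bounded. By the Banach--Steinhaus theorem, their norms are at most some $K$.

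Let $(x_0,\dots,x_l)$ be an excursion from $Y$, and close it up to a path $p$ by the step $(x_l,x_0)$. Take $\theta_Y=d(x_0,\cdot)-d(x_0,o)$, with all other components of $\theta$ equal to zero. Then $g_\theta(p)=d(x_0,x_{l-1})$. The step $(x_{l-1},x_l)$ is an edge of $X$, so $d(x_0,x_l)\le K(l+1)+1$.
\end{proof}

\section{Hyperbolically embedded subgroups}\label{sec:groups}

We recall the definition from \cite{DGO17}. Let $S$ generate $G$, and let $H_1,\dots,H_n$ be subgroups. Let $\Lambda$ be the Cayley graph of $G$ with respect to the disjoint union $S\sqcup H_1\sqcup\dots\sqcup H_n$. Let $\Lambda_i$ be its subgraph with vertex set $H_i$ and edges labelled by the alphabet $H_i$. For $h,h'\in H_i$, let $\hat d_i(h,h')$ be the least length of a path in $\Lambda$ from $h$ to $h'$ that uses no edge of $\Lambda_i$. The family $\{H_i\}$ is \emph{hyperbolically embedded in $(G,S)$} if $\Lambda$ is hyperbolic and each $\hat d_i$ is proper, meaning that its balls are finite.

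In \cite[Section 3]{MPSV}, $H^\bullet_\bv(\Cay(G,S),G/\{H_i\};V)$ is defined using any quasi-isometric pair in which the cosets have been made disjoint, and is shown not to depend on that choice. We use the following pair $(X,\Y)$. The graph $X$ has vertex set $G\times\{0,\dots,n\}$. It consists of a copy of $\Cay(G,S)$ on $G\times\{0\}$, together with an edge from $(g,0)$ to $(g,i)$ for all $g\in G$ and $i\ge1$. The family $\Y$ consists of the sets $gH_i\times\{i\}$.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The map $(g,i)\mapsto g$ sends paths in $\hat X$ to paths in $\Lambda$ that are no longer, with edges inside $gH_i\times\{i\}$ going to edges labelled by $H_i$. Conversely, an edge of $\Lambda$ labelled by $S$ lifts to $G\times\{0\}$. An edge from $g$ to $gh$ labelled by $h\in H_i$ lifts to the path
\[(g,0),\ (g,i),\ (gh,i),\ (gh,0).\]
So $\hat X$ and $\Lambda$ are quasi-isometric. By Theorem~\ref{thm:rel}, it suffices to show that all the $\hat d_i$ are proper if and only if $d_S$ is proper on every $H_i$ and $(X,\Y)$ has controlled excursions.

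Suppose that the $\hat d_i$ are proper. Since $\hat d_i\le d_S$ on $H_i$, the metric $d_S$ is proper on $H_i$. After translation, an excursion of length at most $l$ leaves $H_i\times\{i\}$ at $(1,i)$ and returns at some $(h,i)$. Its image in $\Lambda$ uses no edge of $\Lambda_i$, so $\hat d_i(1,h)\le l$. This leaves finitely many possibilities for $(h,i)$, so excursions are controlled.

For the converse, let $h\in H_i$ with $\hat d_i(1,h)\le l$. Lift a path realising $\hat d_i(1,h)$, and add one edge at each end. The result is an excursion from $H_i\times\{i\}$ of length at most $3l+2$, joining $(1,i)$ to $(h,i)$. Hence $d_S(1,h)\le\beta(3l+2)$, and there are finitely many such $h$.
\end{proof}

By Theorem~\ref{thm:rel}, the same proof works with $\R$ replaced by any non-zero Banach space with the selection property.

\subsection{Relative hyperbolicity}
We finish with finitely generated groups.

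\begin{proof}[Proof of Corollary~\ref{cor:D}]
Let $S$ be a finite generating set. There are isomorphisms
\begin{align*}
H^2(G;\ell^\infty(G))&\cong H^2_\bv(\Cay(G,S);\R),\\
H^2(G,\mathcal H;\ell^\infty(G))&\cong H^2_\bv(\Cay(G,S),G/\mathcal H;\R);
\end{align*}
see \cite[Section 2]{Mil} and \cite[Section 3]{MPSV} respectively. The first assertion follows from Theorem~\ref{thm:A}, since a countable graph has only $2^{\aleph_0}$ real $2$-cochains. By \cite[Proposition 4.28]{DGO17}, $G$ is hyperbolic relative to $\mathcal H$ if and only if $\mathcal H$ is hyperbolically embedded in $(G,S)$. As $d_S$ is proper on $G$, the second assertion follows from Theorem~\ref{thm:C}.
\end{proof}

\end{document}
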